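# Finite-dimensional preprojective algebras are Frobenius: a proof from one annihilator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Π = T_Λ(E) be the preprojective algebra of a basic representation-finite hereditary algebra Λ. The elements of Π killed by E form a copy of DΛ, and every nonzero right ideal meets this copy. Evaluation at 1 is therefore a Frobenius form on Π. A one-line calculation then shows that its Nakayama automorphism is induced by the Nakayama functor of Λ. This gives a short, self-contained proof of both main theorems of Grant's paper [G1], including their graded and higher versions. No result of Auslander–Reiten theory is assumed.

## 1. Introduction

### 1.1. Notation

Let $k$ be any field, let $D=\operatorname{Hom}_k(-,k)$, and let $\Lambda$ be a finite-dimensional $k$-algebra. By a $\Lambda$-module we mean a finite-dimensional right module. For the left modules of [G1], replace $\Lambda$ by $\Lambda^{\rm op}$.

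Fix $d\ge1$. We assume that $\Lambda$ is *$d$-representation-finite*. This means that $\operatorname{gl.dim}\Lambda\le d$ and that there is a module $C$ with
$$\mathcal C:=\operatorname{add}C=\{X:\operatorname{Ext}^n(X,C)=0\text{ for }0<n<d\}=\{X:\operatorname{Ext}^n(C,X)=0\text{ for }0<n<d\}.$$
In particular, $\mathcal C$ contains $\Lambda$ and $D\Lambda$. The main case is $d=1$, where the assumption says that $\Lambda$ is hereditary and representation-finite, and $\mathcal C$ consists of all modules.

Put $F=\operatorname{Ext}^d_\Lambda(D\Lambda,-)$, usually written $\tau^-$ or $\tau_d^-$. This functor is right exact, so we identify it with $-\otimes_\Lambda E$, where $E$ is the bimodule $F\Lambda$. The *preprojective algebra* is the tensor algebra
$$\Pi=\bigoplus_{r\ge0}\Pi_r,\qquad \Pi_r=E^{\otimes_\Lambda r}.$$
We set $\Pi_r=0$ for $r<0$.

When $\Lambda$ is basic, let $(e_i)_{i\in S}$ be a complete set of primitive orthogonal idempotents. Put $P_i=e_i\Lambda$ and $I_i=D(\Lambda e_i)$, so that $D\Lambda=\bigoplus_i I_i$ and $F^rP_j=e_j\Pi_r$.

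An element $x\in e_j\Pi_re_i$ is the same thing as a homomorphism $\hat x:P_i\to F^rP_j$, namely left multiplication by $x$. Each $F^s\hat x$ is again left multiplication by $x$. Hence $\widehat{yx}=F^r\hat y\circ\hat x$, and $\Pi$ is the Baer–Geigle–Lenzing algebra $\bigoplus_r\operatorname{Hom}(\Lambda,F^r\Lambda)$ of [BGL, G1].

A *Frobenius form* on a finite-dimensional algebra is a linear form $t$ for which the pairing $(x,y)\mapsto t(xy)$ is nondegenerate.

### 1.2. The theorem

**Theorem.** *The algebra $\Pi$ is finite-dimensional and self-injective.*

*Suppose that $\Lambda$ is basic. Then there are a permutation $\rho$ of $S$, integers $\ell(i)\ge0$, and $\Lambda$-module isomorphisms*
$$\theta_i:e_{\rho(i)}\Pi_{\ell(i)}\xrightarrow{\ \sim\ } I_i .$$
*For any choice of the $\theta_i$, define a linear form $t$ on $\Pi=\bigoplus_{j,r}e_j\Pi_r$ by*
$$t(y)=\theta_i(y)(e_i)\quad\text{for }y\in e_{\rho(i)}\Pi_{\ell(i)},\qquad t=0\quad\text{on the other summands.}\tag{1}$$

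**(A)** *The form $t$ is a Frobenius form. The resulting isomorphism of left modules $\varphi:\Pi\to D\Pi$, given by $\varphi(x)(y)=t(yx)$, maps $\Pi_re_i$ onto $D(e_{\rho(i)}\Pi_{\ell(i)-r})$.*

**(B)** *The map $\sigma:\Pi\to\Pi$ induced by the Nakayama functor of $\Lambda$ and the $\theta_i$ is an algebra automorphism, and $\varphi:\Pi\to(D\Pi)_\sigma$ is an isomorphism of bimodules.*

In (B), "induced" has the precise meaning of [G1, §3.4], which we recall in §4.2. The theorem contains Theorems A and B of [G1]. In the numbering of the arXiv version, it covers Theorems 3.1, 3.8, 4.1 and 4.2 and Proposition 3.2.

### 1.3. Previous proofs

Self-injectivity goes back to unpublished work of Ringel and Schofield. See [CIM] for a recent survey. The proofs in the literature follow four routes.

1. Brenner, Butler and King [BBK] treat ADE quivers case by case and compute the Nakayama automorphism on generators. Söderberg [S] computes it for species.

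2. Iyama and Oppermann [IO, Corollary 3.4] prove self-injectivity for all $d$. They use higher Auslander–Reiten theory and the Serre functors of the derived and cluster categories.

3. Self-injectivity follows from the symmetry $\operatorname{Ext}^1_\Pi(X,Y)\cong D\operatorname{Ext}^1_\Pi(Y,X)$; see [CB2] and [GLS, §12]. This is quick once one has finite-dimensionality and the presentation of $\Pi$ by generators and relations, which is itself a theorem [R, CB1]. It does not by itself give (B). Another homological proof is in [GI].

4. Grant [G1] proves (A) and (B) inside the module category. He quotes the Auslander–Reiten equivalence and the theorem that injectives are preprojective. He builds $\varphi$ from Serre duality and adjunctions, and then gives three diagram arguments: $\varphi$ is left linear, $\Pi$ is isomorphic to a "postinjective algebra", and $\varphi$ is twisted right linear. Hubery [H] gives a proof of self-injectivity that he describes as similar to Grant's. A treatment through orbit categories is in [G2].

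### 1.4. What is new

The theorem is known, and the contribution is its proof. We do not construct a duality between each pair of graded pieces of $\Pi$. We look only at the annihilator
$$N=\{y\in\Pi: yE=0\}.$$

- An isomorphism $N\cong D\Lambda$ of one-sided $\Lambda$-modules already makes $\Pi$ Frobenius (Lemma 1). There is no compatibility with the $\Pi$-action to check.
- That isomorphism comes from the same lemma that shows $\Pi$ to be finite-dimensional (§3).
- Part (B) becomes the identity $t(yx)=t(\sigma(x)y)$, read in $N$. The postinjective algebra and all three diagram arguments disappear.

To my knowledge, this route is new. Testing a linear form on one-sided ideals is classical and goes back to Nakayama. Lemmas 2 and 3 and the first assertion of Proposition 4 are also known: see [PA, Ga, ARS] for $d=1$ and [I1, I2] in general. I prove them anyway, using the standard description of $\tau^-$ by injective resolutions, so that no difficulty is left in a citation.

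The only inputs are the Krull–Schmidt theorem, Morita equivalence and elementary homological algebra. In the hereditary case, §§2–3 are the entire proof that $\Pi$ is Frobenius.

## 2. A criterion for tensor algebras

The following lemma holds for any bimodule $E$ over any finite-dimensional algebra $\Lambda$.

**Lemma 1.** *Suppose that $\Pi=T_\Lambda(E)$ is finite-dimensional and that $\theta:N\to D\Lambda$ is an injective map of right $\Lambda$-modules. Then every linear form $t$ on $\Pi$ with $t(y)=\theta(y)(1)$ for $y\in N$ is a Frobenius form.*

*Proof.* Let $0\neq x\in\Pi$. Take $r$ maximal with $x\Pi_r\ne0$, and pick $0\ne y\in x\Pi_r$. Then $y\in N$, and $\theta(y)\neq0$. So for some $a\in\Lambda$ we have
$$t(ya)=\theta(ya)(1)=\theta(y)(a)\ne0 .$$
Thus $t(x\Pi)\ne0$. ∎

## 3. The annihilator is $D\Lambda$

Let $H=\operatorname{Hom}_\Lambda(D\Lambda,-)$. Since $\operatorname{End}_\Lambda(D\Lambda)=\Lambda$, the functor $H$ is fully faithful on injective modules and sends them to projective modules.

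We use the comparison theorem in the following form, together with its dual [W, 2.2.6, 2.2.7, 2.3.7]. If $Q_\bullet$ is a complex of projectives in homological degrees $\ge0$ and $R_\bullet$ is a resolution of $Z$, then homotopy classes of maps $Q_\bullet\to R_\bullet$ correspond bijectively to maps $\operatorname{coker}(Q_1\to Q_0)\to Z$. The complex $Q_\bullet$ need not be exact.

**Lemma 2.** *Let $M\ne0$ satisfy $\operatorname{Ext}^n(D\Lambda,M)=0$ for $0\le n<d$. Then*
$$F:\operatorname{Hom}(X,M)\to\operatorname{Hom}(FX,FM)$$
*is bijective for every module $X$, and $FM$ is not projective.*

*Proof.* Take injective resolutions $J_X$ and $J_M$ in degrees $0,\dots,d$. Then $HJ_X$ is a complex of projectives whose last differential has cokernel $FX$. By hypothesis, $HJ_M$ is a projective resolution of $FM$. Writing $[-,-]$ for homotopy classes, $F$ is the composite of the bijections
$$\operatorname{Hom}(X,M)\cong[J_X,J_M]\cong[HJ_X,HJ_M]\cong\operatorname{Hom}(FX,FM).$$

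If $FM$ were projective, its resolution would split. Then $HJ_M^0\to HJ_M^1$ would be a split monomorphism, and hence so would $J_M^0\to J_M^1$. But the latter has kernel $M\neq0$. ∎

**Lemma 3.** *If $M\in\mathcal C$ is indecomposable and not injective, then $M$ satisfies the hypothesis of Lemma 2, and $FM\in\mathcal C$.*

*Proof for $d=1$.* Over a hereditary algebra, quotients of injectives are injective. So the image of any map $D\Lambda\to M$ is an injective summand of $M$, and hence is zero. The second assertion is vacuous. ∎

The case $d>1$ is proved in §5.1. From here to the end of §4, assume that $\Lambda$ is basic.

**Proposition 4.** *The algebra $\Pi$ is finite-dimensional, and there are a permutation $\rho$ and integers $\ell(i)\geq 0$ with $e_{\rho(i)}\Pi_{\ell(i)}\cong I_i$. Moreover,*
$$N=\bigoplus_{i\in S}e_{\rho(i)}\Pi_{\ell(i)}.$$

*Proof.* The functor $F$ kills injectives. By Lemmas 2 and 3, it is fully faithful on the non-injective indecomposables of $\mathcal C$ and sends them to non-projective indecomposables of $\mathcal C$. So each sequence
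$$P_j,\ FP_j,\ F^2P_j,\ \dots$$
consists of indecomposables of $\mathcal C$ until it reaches an injective, and is zero afterwards.

Suppose that $F^rP_i\cong F^sP_j\ne0$ with $r\le s$. Cancelling $F$ gives $P_i\cong F^{s-r}P_j$, so $r=s$ and $i=j$. Since $\mathcal C$ has only finitely many indecomposables, every sequence reaches an injective. The $|S|$ injectives reached are pairwise non-isomorphic, so they are all the $I_i$. This proves the first assertion.

Since $(e_j\Pi_r)E\subseteq e_j\Pi_{r+1}$, we can compute $N$ in each summand $M=e_j\Pi_r$ separately. If $M$ is injective, then $ME=FM=0$. Otherwise, let $0\ne y\in M$. The functor $F$ sends the nonzero map $\Lambda\to M$, $a\mapsto ya$, to the map $E\to FM$, $z\mapsto yz$. The latter is nonzero by Lemma 2, so $y\notin N$. ∎

Now apply Lemma 1 to $\theta=\bigoplus_i\theta_i:N\xrightarrow{\sim}D\Lambda$. It shows that **the form (1) is a Frobenius form**.

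## 4. The grading and the Nakayama automorphism

### 4.1. Formal consequences of the Frobenius form

As for any Frobenius form, define a linear bijection $\sigma:\Pi\to\Pi$ by
$$t(\sigma(x)y)=t(yx)\qquad(x,y\in\Pi).\tag{2}$$
It is an algebra automorphism, because $t(\sigma(x)\sigma(x')y)=t(\sigma(x')yx)=t(yxx')$. Equation (2) also gives $\varphi(zx)=\varphi(z)\sigma(x)$. Thus $\varphi:\Pi\to(D\Pi)_\sigma$ is a bimodule isomorphism.

By (1), the form $t$ vanishes on all blocks $e_j\Pi_re_i$ other than the blocks $e_{\rho(i)}\Pi_{\ell(i)}e_i$. So for $x\in B=e_j\Pi_re_i$, the form $y\mapsto t(yx)$ vanishes on all blocks other than
$$B'=e_{\rho(i)}\Pi_{\ell(i)-r}\,e_j .$$
The rule $B\mapsto B'$ permutes the index set $S\times\mathbb Z\times S$. Our nondegenerate pairing is therefore a direct sum of perfect pairings $B'\times B\to k$. This completes the proof of (A).

By (2), it also shows that $\sigma(B)=B''$, that is,
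$$\sigma(e_j\Pi_re_i)=e_{\rho(j)}\,\Pi_{r+\ell(j)-\ell(i)}\,e_{\rho(i)}.\tag{3}$$
If $B\ne0$, then $B'$ and $B''$ are nonzero, so their degrees are nonnegative.

To prove (B), it remains to identify $\sigma$ with the map defined in [G1].

### 4.2. The meaning of "induced by the Nakayama functor"

This subsection only writes out Grant's definition on elements. Let $\tau^r=\operatorname{Hom}_\Lambda(\Pi_r,-)$ be the right adjoint of $F^r$. For $0\neq x\in e_j\Pi_re_i$, Grant defines $\Delta(x):\tau^rI_i\to I_j$ as the image of $\hat x$ under
$$\operatorname{Hom}(P_i,F^rP_j)\cong D\operatorname{Hom}(F^rP_j,I_i)\cong D\operatorname{Hom}(P_j,\tau^rI_i)\cong\operatorname{Hom}(\tau^rI_i,I_j).$$
The middle map is adjunction. The outer maps come from the pairings
$$\operatorname{Hom}(P_h,X)\times\operatorname{Hom}(X,I_h)\to k,\qquad (u,v)\mapsto v(u(e_h))(e_h),$$
for $h=i$ and $h=j$. So the definition reads $\Delta(x)(\xi)(e_j)=\xi(x)(e_i)$ for $\xi\in(\tau^rI_i)e_j$. By $\Lambda$-linearity,
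$$\Delta(x)(\xi)(a)=\xi(ax)(e_i)\qquad(\xi\in\tau^rI_i,\ a\in\Lambda e_j).\tag{4}$$
For $r=0$, this is the Nakayama functor $D\operatorname{Hom}_\Lambda(-,\Lambda)$ applied to $\hat x$.

Next, $\Delta(x)$ is transported along the $\theta_i$. Whenever $F^{p+q}P_h\ne0$, the unit $F^pP_h\to\tau^qF^{p+q}P_h$ is an isomorphism, by $q$ applications of Lemma 2 starting from $X=\Lambda$. These units are treated as identifications. Put $m=\ell(i)-r\geq 0$. Then $\tau^r\theta_i$ becomes
$$\theta_i^\sharp:F^mP_{\rho(i)}\to\tau^rI_i,\qquad\theta_i^\sharp(y)(z)=\theta_i(yz).$$
Grant's map sends $x$ to the adjoint
$$P_{\rho(i)}\to\tau^mF^{\ell(j)}P_{\rho(j)}=F^{\ell(j)-m}P_{\rho(j)}$$
of $\theta_j^{-1}\circ\Delta(x)\circ\theta_i^\sharp$. Equivalently, it sends $x$ to the unique homomorphism $g:P_{\rho(i)}\to F^{\ell(j)-m}P_{\rho(j)}$ satisfying
$$\Delta(x)\circ\theta_i^\sharp=\theta_j\circ F^mg.\tag{5}$$

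### 4.3. Proof of (B)

Take $g=\widehat{\sigma(x)}$. By (3), it has the required source and target, and $F^mg$ is left multiplication by $\sigma(x)$. For $y\in e_{\rho(i)}\Pi_m$ and $a\in\Lambda e_j$, equations (4), (1), (2) and (1) give, in turn,
$$\Delta(x)(\theta_i^\sharp y)(a)=\theta_i(yax)(e_i)=t(yax)=t(\sigma(x)ya)=\theta_j(\sigma(x)y)(a).$$
This is (5). ∎

## 5. The remaining cases

### 5.1. Lemma 3 for $d>1$

Let $M\in\mathcal C$ be indecomposable and not injective, and take an injective resolution $J^0\xrightarrow{\partial}J^1\to\dots\to J^d$. Since $D\Lambda\in\mathcal C$, we have $\operatorname{Ext}^n(D\Lambda,M)=0$ for $0<n<d$. So the sequence
$$0\to HM\to HJ^0\xrightarrow{H\partial}HJ^1\to\dots\to HJ^d\to FM\to0$$
is exact. The image of $H\partial$ is a $d$-th syzygy, and hence is projective. Therefore $HM$ is a summand of $HJ^0$.

Since $H$ is fully faithful on injectives, $HM$ is the image of $Hp$ for an idempotent $p\in\operatorname{End}(J^0)$ with $\partial p=0$. Then $pJ^0$ is an injective submodule of $M$, so $p=0$ and $HM=0$. This verifies the hypothesis of Lemma 2.

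It follows that $HJ$ is a projective resolution of $FM$. The additive functors $D\operatorname{Hom}(H(-),C)$ and $\operatorname{Hom}(C,-)$ are isomorphic on injectives, since both send $D\Lambda$ to $DC$ with its usual left action of $\operatorname{End}(D\Lambda)=\Lambda$. Applying them to $J$ and taking cohomology gives
$$D\operatorname{Ext}^n(FM,C)\cong\operatorname{Ext}^{d-n}(C,M)=0\qquad(0<n<d).$$
Hence $FM\in\mathcal C$. ∎

### 5.2. Non-basic algebras

Choose an idempotent $e$ such that $\Lambda e\Lambda=\Lambda$ and $\Gamma=e\Lambda e$ is basic. The Morita equivalence $X\mapsto Xe$ shows that $\Gamma$ is $d$-representation-finite and that $eEe\cong\operatorname{Ext}^d_\Gamma(D\Gamma,\Gamma)$ as bimodules.

Since $\Lambda e\otimes_\Gamma e\Lambda\cong\Lambda$, we have $e\Pi e\cong T_\Gamma(eEe)$, which is Frobenius by §3. As $\Pi e\Pi=\Pi$, the algebra $\Pi$ is Morita equivalent to $e\Pi e$. It is therefore finite-dimensional and self-injective. This completes the proof of the theorem. ∎

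## References

- [ARS] M. Auslander, I. Reiten, S. O. Smalø, *Representation Theory of Artin Algebras*, Cambridge University Press, 1995.
- [BBK] S. Brenner, M. C. R. Butler, A. D. King, Periodic algebras which are almost Koszul, *Algebr. Represent. Theory* 5 (2002).
- [BGL] D. Baer, W. Geigle, H. Lenzing, The preprojective algebra of a tame hereditary Artin algebra, *Comm. Algebra* 15 (1987).
- [CB1] W. Crawley-Boevey, Preprojective algebras, differential operators and a Conze embedding for deformations of Kleinian singularities, *Comment. Math. Helv.* 74 (1999).
- [CB2] W. Crawley-Boevey, On the exceptional fibres of Kleinian singularities, *Amer. J. Math.* 122 (2000).
- [CIM] A. Chan, O. Iyama, R. Marczinzik, Preprojective algebras and generalisations: a short survey, arXiv:2606.25694.
- [G1] J. Grant, The Nakayama automorphism of a self-injective preprojective algebra, arXiv:1906.11817.
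- [G2] J. Grant, Serre functors and graded categories, arXiv:2007.01817.
- [Ga] P. Gabriel, Auslander–Reiten sequences and representation-finite algebras, in *Representation Theory I*, Lecture Notes in Math. 831, Springer, 1980.
- [GI] J. Grant, O. Iyama, Higher preprojective algebras, Koszul algebras, and superpotentials, arXiv:1902.07878.
- [GLS] C. Geiss, B. Leclerc, J. Schröer, Quivers with relations for symmetrizable Cartan matrices I: Foundations, arXiv:1410.1403.
- [H] A. Hubery, On the global dimension and Koszul property for preprojective algebras, arXiv:2509.21448.
- [I1] O. Iyama, Higher-dimensional Auslander–Reiten theory on maximal orthogonal subcategories, *Adv. Math.* 210 (2007).
- [I2] O. Iyama, Cluster tilting for higher Auslander algebras, *Adv. Math.* 226 (2011).
- [IO] O. Iyama, S. Oppermann, Stable categories of higher preprojective algebras, arXiv:0912.3412.
- [PA] M. I. Platzeck, M. Auslander, Representation theory of hereditary Artin algebras, in *Representation Theory of Algebras*, Lecture Notes in Pure and Appl. Math. 37, Dekker, 1978.
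- [R] C. M. Ringel, The preprojective algebra of a quiver, in *Algebras and Modules II*, CMS Conf. Proc. 24, Amer. Math. Soc., 1998.
- [S] C. Söderberg, Preprojective algebras of $d$-representation finite species with relations, arXiv:2109.15187.
- [W] C. A. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.
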